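\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newcommand{\vol}{{\rm vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\q}{q^*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{open}[theorem]{Open Question}
\numberwithin{equation}{section}

\title{Modularity at Low Resolution and Graph Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Louf, McDiarmid and Skerman proved that the modularity of a graph stays away from $1$ precisely when a constant fraction of its edges lie in one expander subgraph, and found the sharp threshold in each direction. We give a short proof of their theorem. The expander is a part of a partition that maximises modularity with a small resolution parameter, and to verify this we compare that partition with just two others.

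We also show that the same method, with a different penalty on the parts, strengthens their quantitative bound.
\end{abstract}

\section{Introduction and results}

This paper gives a new proof of the link, found by Louf, McDiarmid and Skerman~\cite{LMS}, between the modularity of a graph and its expander subgraphs. (Definitions are in Section~\ref{subsec.defns}.) The modularity score of Newman and Girvan~\cite{NG} rewards a vertex partition for the edges inside its parts and penalises it for having large parts. A large expander forces the score down, since it is expensive both to cut it and to leave it whole. The harder direction is that nothing else can keep the modularity away from $1$.

In~\cite{LMS} this direction is proved by removing sparse cuts in rounds, while tracking three statistics of the current partition. We instead scale down the penalty and take an optimal partition. Cutting edges is now relatively costly, so few are cut. Splitting a large part would still reduce the penalty, so optimality forces each large part to be an expander.

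Theorem~\ref{thm} is the main theorem of~\cite{LMS}, with explicit constants. We state it in Section~\ref{subsec.results} together with two propositions, which are proved in Section~\ref{sec.proofs}. The constructions in Section~\ref{sec.constructions} complete the proof, which uses no outside results. Section~\ref{sec.penalty} is a supplement on the size of the expansion constant, and leads to a question in Section~\ref{sec.open}.

\subsection{Definitions}\label{subsec.defns}

\subsubsection*{Graph definitions}
Throughout, $G$ has vertex set $V$ and $m=e(G)>0$ edges, and $\bar A=V\setminus A$. We write $e(A)$ for the number of edges inside $A$, $e(S,T)$ for the number joining disjoint sets $S$ and $T$, and $\vol(A)=2e(A)+e(A,\bar A)$ for the sum of the degrees in $A$. A subscript $H$ means that we count in the subgraph $H$, and $\vol(H)=2e(H)$. As in~\cite{LMS}, loops and multiple or weighted edges are allowed, with edges counted by weight.

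\subsubsection*{Expansion definitions}
A graph $H$ is a \emph{$\delta$-expander} if
\begin{equation}\label{eq.exp}
e_H(S,T)\ \geq\ \delta\min\{\vol_H(S),\vol_H(T)\}
\qquad\text{for every partition $\{S,T\}$ of $V(H)$.}
\end{equation}
Deleting isolated vertices from $H$ affects neither \eqref{eq.exp} nor $e(H)$, and keeps an induced subgraph induced. Once they are deleted, \eqref{eq.exp} says exactly that the conductance $h_H$ is at least $\delta$.

\subsubsection*{Modularity definitions}
For $A\subseteq V$ put
\[
x_A=\frac{\vol(A)}{2m}
\qquad\text{and}\qquad
y_A=\frac{e(A)}{m},
\qquad\text{so that}\qquad 0\leq y_A\leq x_A\leq 1 .
\]
For a partition $\cA$ of $V$, let $c_\cA=\sum_{A\in\cA}e(A,\bar A)/(2m)$ be the fraction of edges that join different parts. Then $\sum_{A\in \cA}x_A=1$ and $\sum_{A\in\cA}y_A=1-c_\cA$. The \emph{modularity score} of $\cA$ is
\[
q_\cA(G)=1-c_\cA-\sum_{A\in\cA}x_A^2 ,
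\]
and the \emph{modularity} $\q(G)$ is the largest score of any partition. Given $\gamma>0$, we call $\cA$ \emph{optimal at resolution $\gamma$} if it minimises the \emph{cost}
\[
c_\cA+\gamma\sum_{A\in\cA}x_A^2
\]
among all partitions of $V$. Taking $\gamma=1$ gives ordinary modularity maximisation.

\subsection{Statement of Results}\label{subsec.results}

For $0<\alpha\leq1$, let $f(\alpha)$ be the maximum of $\sum_i a_i^2$ over finite sequences with $0\leq a_i\leq\alpha$ and $\sum_i a_i=1$. By convexity it is attained when at most one term lies strictly between $0$ and $\alpha$, so
\begin{equation}\label{eq.f}
f(\alpha)=\lfloor 1/\alpha\rfloor\alpha^2+\bigl(1-\lfloor 1/\alpha\rfloor\alpha\bigr)^2 .
\end{equation}
The bound $\sum_i a_i^2\leq f(\alpha)$ remains true when $\sum_i a_i<1$, as we may append further small terms.

\begin{theorem}[{\cite[Theorem 1.1]{LMS}}]\label{thm}
Fix $0<\alpha<1$ and $\eps>0$.
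\begin{enumerate}[label=(\alph*)]
\item
\begin{enumerate}[label=(\roman*)]
\item If some subgraph of $G$ with at least $\alpha\, e(G)$ edges is an $\alpha$-expander, then $\q(G)\leq1-\alpha^2$.
\item For each integer $m\geq1/\eps$, every graph $H$ with at most $\alpha m$ edges is an induced subgraph of an $m$-edge graph $G_H$ with $\q(G_H)\geq1-\alpha^2-\eps$.
\end{enumerate}
\item
\begin{enumerate}[label=(\roman*)]
\item Let $\delta=\alpha\eps/6$. If $\q(G)<1-f(\alpha)-\eps$, then some induced subgraph of $G$ with at least $\alpha\, e(G)$ edges is a $\delta$-expander.
\item For each integer $m>\max\{1/\alpha,2/\eps\}$, some $m$-edge graph $G_\alpha$ has $\q(G_\alpha)<1-f(\alpha)+\eps$ and has no connected subgraph with at least $\alpha m$ edges.
\end{enumerate}
\end{enumerate}
\end{theorem}

Part (a)(i) is the case $k=1$ of our first proposition. We allow several subgraphs so that the same bound gives (b)(ii).

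\begin{proposition}\label{prop.upper}
Let $H_1,\dots,H_k$ be edge-disjoint subgraphs of $G$, where $H_j$ is an $\alpha_j$-expander with $e(H_j)\geq\alpha_jm>0$. Then $\q(G)\leq1-\sum_j\alpha_j^2$.
\end{proposition}

The second proposition tells us where to find the expander.

\begin{proposition}\label{prop.lower}
Let $0<\alpha\leq1$ and $\gamma>0$, and let $\cA$ be optimal for $G$ at resolution $\gamma$.
\begin{enumerate}[label=(\roman*)]
\item Each part $A\in\cA$ with $e(A)\geq\alpha m$ induces an $(\alpha\gamma/2)$-expander.
\item If there is no such part, then $q_\cA(G)\geq1-f(\alpha)-3\gamma$.
\end{enumerate}
\end{proposition}

To deduce Theorem~\ref{thm}(b)(i), take $\gamma=\eps/3$. Since $q_\cA(G)\leq\q(G)<1-f(\alpha)-3\gamma$, by (ii) some part has at least $\alpha m$ edges, and by (i) it induces an $(\alpha\eps/6)$-expander.

\subsection{Relation to existing results and our contribution}

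\paragraph*{Finding expanders.}
The proof of (b)(i) in~\cite[Section 2.2]{LMS} has two layers. An algorithm peels off poorly expanding sets until no part holds more than half of the edges. This is then repeated within the parts $\lceil\log_2(1/\alpha)\rceil$ times, with recurrences for the total cut and for the largest edge count and boundary of a part. (Result numbers in~\cite{LMS} refer to the arXiv version.) A shorter argument in~\cite[Proposition 4.1]{LMS}, following Laso\'n and Sulkowska~\cite{LS}, treats the variant in which subgraphs are measured by volume. It cuts recursively and charges each cut to its smaller side, as is usual for expander decompositions; see~\cite{KVV}. Obtaining an expander from an extremal choice is also an old idea; see Koml\'os and Szemer\'edi~\cite{KS} and Krivelevich~\cite{Kri}, who work with subgraphs rather than partitions.

\paragraph*{The resolution parameter.}
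The parameter $\gamma$ is due to Reichardt and Bornholdt~\cite{RB}. They observed that in an optimal partition every subset of a part has non-negative `adhesion' to the rest of that part, and this is our inequality~\eqref{eq.split}. The same property appears as uniform $\gamma$-density in Traag, Waltman and van Eck~\cite{TWE}. Veldt, Gleich and Wirth~\cite{VGW} relate optimal partitions at varying resolution to sparsest cuts. Closest to our setting, \cite[Theorem 1.4]{LMS} uses expansion to decide when a connected component is split at resolution $1$.

\paragraph*{Key contributions of this paper.}
The new step is to use an optimal partition at resolution $\eps/3$ to prove (b)(i). This removes the iteration, the recurrences and the charging. For (b)(ii) we replace the cliques of~\cite{LMS} by stars, which can have any number of edges, and we bound the modularity directly. The original proof goes through Theorem~1.4, Corollary~1.5 and Proposition~1.7 of~\cite{LMS}, none of which is needed here. Part (a) was already short, and we follow~\cite{LMS} there: Proposition~\ref{prop.upper} is their calculation carried out for several subgraphs at once, and the graph $G_H$ is theirs.

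The theorem in~\cite{LMS} asserts only that some $\delta>0$ exists, but for small $\alpha$ their Proposition~1.3 supplies a larger value than $\alpha\eps/6$. Section~\ref{sec.penalty} shows that our method recovers and improves that bound as well.

\section{Proofs}\label{sec.proofs}

\subsection{Proof of Proposition~\ref{prop.upper}}

\begin{proof}
Let $\cA$ be any partition of $V$. For $A\in\cA$, let $z_j(A)=\vol_{H_j}(A\cap V(H_j))/\vol(H_j)$, so that $\sum_{A\in\cA} z_j(A)=1$. Fix $A$ and write $z_j$ for $z_j(A)$. We have $\vol(H_j)\geq2\alpha_jm$ and $\min\{z_j,1-z_j\}\geq z_j(1-z_j)$, so by~\eqref{eq.exp} at least $2m\,\alpha_j^2z_j(1-z_j)$ edges of $H_j$ leave $A$. Also $x_A\geq\sum_j\alpha_jz_j$. Hence
\[
\frac{e(A,\bar A)}{2m}+x_A^2\ \geq\ \sum_j\alpha_j^2z_j(1-z_j)+\sum_j\alpha_j^2z_j^2\ =\ \sum_j\alpha_j^2\,z_j(A).
\]
Summing over $A\in\cA$ gives $1-q_\cA(G)\geq\sum_j\alpha_j^2$.
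\end{proof}

\subsection{Proof of Proposition~\ref{prop.lower}}

\begin{proof}[Proof of (i)]
Split $A$ into non-empty sets $S$ and $T$ with $x_S\leq x_T$. Then $x_T\geq x_A/2\geq y_A/2\geq\alpha/2$. Replacing $A$ by $S$ and $T$ increases $c_\cA$ by $e(S,T)/m$, and decreases the sum of squares by $2x_Sx_T$. The cost cannot go down, so
\begin{equation}\label{eq.split}
e(S,T)\ \geq\ 2\gamma m\,x_Sx_T .
\end{equation}
The right side equals $\gamma x_T\vol(S)$, which is at least $(\alpha\gamma/2)\,\vol_{G[A]}(S)$. Thus $G[A]$ satisfies~\eqref{eq.exp} with $\delta=\alpha\gamma/2$.
\end{proof}

\begin{proof}[Proof of (ii)]
The one-part partition has cost $\gamma$, so $c_\cA\leq\gamma$. The numbers $y_A$ are at most $\alpha$ and sum to at most $1$, so $\sum_Ay_A^2\leq f(\alpha)$. Since $0\leq y_A\leq x_A\leq1$,
\[
\sum_{A\in\cA}(x_A^2-y_A^2)\ \leq\ 2\sum_{A\in\cA}(x_A-y_A)\ =\ 2c_\cA .
\]
Therefore $q_\cA(G)=1-c_\cA-\sum_Ax_A^2\geq1-f(\alpha)-3c_\cA\geq1-f(\alpha)-3\gamma$.
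\end{proof}

\section{Constructions}\label{sec.constructions}

It remains to give the graphs $G_H$ and $G_\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm}(a)(ii)]
Form $G_H$ by adding isolated edges to $H$ until there are $m$ edges in all. (If $H$ is weighted, the last one may have weight less than $1$.) Take $V(H)$ as one part and each new edge as a part of its own. No edge is cut, and $\sum_Ax_A^2\leq\alpha^2+m\cdot m^{-2}$. So $\q(G_H)\geq1-\alpha^2-1/m\geq1-\alpha^2-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(b)(ii)]
Choose $a_1,\dots,a_k\in(0,\alpha]$ with $\sum_ja_j=1$ and $\sum_ja_j^2=f(\alpha)$. Let $t_j$ be the largest integer less than $a_jm$. Let $G_\alpha$ be the vertex-disjoint union of a star with $t_j$ edges for each $t_j>0$, and $m-\sum_jt_j$ isolated edges. Every component has fewer than $\alpha m$ edges.

A star is a $1$-expander: in any cut, every edge meeting the side without the centre is a cut edge. So Proposition~\ref{prop.upper} applies to the stars with $\alpha_j=t_j/m$. Since $0\leq a_j-t_j/m\leq1/m$, we have $(t_j/m)^2\geq a_j^2-2a_j/m$, and hence
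\[
\q(G_\alpha)\ \leq\ 1-\sum_j(t_j/m)^2\ \leq\ 1-f(\alpha)+2/m\ <\ 1-f(\alpha)+\eps. \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm}.

\section{Changing the penalty}\label{sec.penalty}

A different penalty gives a better expansion constant. Set
\[
\ell(\alpha)=\log_2(2/\alpha)\ \text{ for } 0<\alpha<\tfrac12,
\qquad
\ell(\alpha)=2-\alpha\ \text{ for } \tfrac12\leq\alpha<1 .
\]

\begin{proposition}\label{prop.log}
Let $0<\alpha<1$ and $0<\delta\leq1$. If no induced subgraph of $G$ with more than $\alpha m$ edges is a $\delta$-expander, then
\[
\q(G)\ >\ 1-f\bigl(\alpha+\delta(1-\alpha)\bigr)-\delta\,\ell(\alpha).
\]
\end{proposition}

The lower bound in~\cite[Proposition 1.3]{LMS} is $1-f(\min\{1,\alpha+\frac32\delta\})-\frac32\delta\lceil\log_2(1/\alpha)\rceil$. Ours implies it for every $0<\alpha<1$, because $f$ is increasing and $\ell(\alpha)\leq\frac32\lceil\log_2(1/\alpha)\rceil$. Also, by~\eqref{eq.f} the function $f$ is continuous and piecewise differentiable with slope at most $2$. So for $\eps<1$ we may take $\delta=\eps/(2+\ell(\alpha))$ in Theorem~\ref{thm}(b)(i).

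The penalty below is based on the potential $z\log z$, familiar from the analysis of recursive cutting. Condition~\eqref{eq.adm} plays the role of the boundary estimate in~\cite[Lemma 2.3(c)]{LMS}.

\begin{proof}
We first give a non-decreasing function $\psi:[0,1]\to[0,\infty)$ with $\psi(1)=\ell(\alpha)$ and
\begin{equation}\label{eq.psi}
\psi(u+v)-\psi(u)-\psi(v)\ \geq\ 2u
\qquad\text{whenever $0\leq u\leq v$ and $\alpha<u+v\leq1$.}
\end{equation}
Note that $v>\alpha/2$ in this range. If $\alpha<\frac12$, let $\psi(z)=z\log_2(2z/\alpha)$ for $z>\alpha/2$, and $\psi(z)=0$ otherwise. Then $\psi(u)\leq u\log_2((u+v)/\alpha)$, so the left side of~\eqref{eq.psi} is at least $u+v\log_2(1+u/v)$. This is at least $2u$, since $\log_2(1+r)\geq r$ on $[0,1]$. If $\alpha\geq\frac12$, let $\psi(z)=2z-\alpha$ for $z>\alpha$, and $\psi(z)=0$ otherwise. Then $\psi(u)=0$ and $\psi(v)\leq2v-\alpha$, and again~\eqref{eq.psi} holds.

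Call a set $A\subseteq V$ \emph{admissible} if
\begin{equation}\label{eq.adm}
e(A,\bar A)+2\delta\,e(A)\ \leq\ 2\delta m ,
\end{equation}
or equivalently $x_A\leq y_A+\delta(1-y_A)$. The set $V$ is admissible. Among the partitions into admissible sets, choose $\cA$ to minimise
\[
\Phi(\cA)=c_\cA+\delta\sum_{A\in\cA}\psi(y_A).
\]

Suppose that some part $A$ has $y_A>\alpha$. Then $H=G[A]$ is not a $\delta$-expander, so $A$ splits into sets $S$ and $T$ with
\[
\vol_H(S)=2um\ \leq\ \vol_H(T)=2vm
\qquad\text{and}\qquad
e(S,T)<2\delta um .
\]
Here $u+v=y_A$, $y_S\leq u$ and $y_T\leq v$. Both new sets are admissible, since for $R\in\{S,T\}$
\[
e(R,\bar R)+2\delta\,e(R)\ \leq\ e(A,\bar A)+2\delta um+2\delta vm\ =\ e(A,\bar A)+2\delta\,e(A).
\]
Replacing $A$ by $S$ and $T$ changes $\Phi$ by less than $2\delta u+\delta\bigl(\psi(u)+\psi(v)-\psi(u+v)\bigr)$, which is at most $0$ by~\eqref{eq.psi}. This contradicts the choice of $\cA$.

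So every part has $y_A\leq\alpha$, and hence $x_A\leq\alpha+\delta(1-\alpha)$ by admissibility. This gives $\sum_Ax_A^2\leq f(\alpha+\delta(1-\alpha))$. The same argument shows that $\{V\}$ is not a minimiser, so $c_\cA\leq\Phi(\cA)<\Phi(\{V\})=\delta\,\ell(\alpha)$. These two bounds give the required inequality for $q_\cA(G)$.
\end{proof}

\section{Open questions}\label{sec.open}

The thresholds $1-\alpha^2$ and $1-f(\alpha)$ are sharp, but we have not determined the best expansion constant. For $0<\eps<1-f(\alpha)$, let $\delta^*(\alpha,\eps)$ be the supremum of the values $\delta$ for which Theorem~\ref{thm}(b)(i) holds. Proposition~\ref{prop.log} shows that $\delta^*(\alpha,\eps)/\eps\geq1/(2+\ell(\alpha))$.

\begin{open}
For fixed $0<\alpha<1$, does $\delta^*(\alpha,\eps)/\eps$ converge as $\eps\to0$, and if so to what value?
\end{open}

\begin{thebibliography}{9}

\bibitem{KVV}
R.~Kannan, S.~Vempala and A.~Vetta.
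On clusterings: good, bad and spectral.
\emph{J. ACM} 51 (2004), 497--515.

\bibitem{KS}
J.~Koml\'os and E.~Szemer\'edi.
Topological cliques in graphs II.
\emph{Combin. Probab. Comput.} 5 (1996), 79--90.

\bibitem{Kri}
M.~Krivelevich.
Finding and using expanders in locally sparse graphs.
\emph{SIAM J. Discrete Math.} 32 (2018), 611--623.

\bibitem{LS}
M.~Laso\'n and M.~Sulkowska.
Modularity of minor-free graphs.
\emph{J. Graph Theory} 102 (2023), 728--736.

\bibitem{LMS}
B.~Louf, C.~McDiarmid and F.~Skerman.
Modularity and graph expansion.
In \emph{ITCS 2024}, LIPIcs 287, article 78. arXiv:2312.07521.

\bibitem{NG}
M.~E.~J. Newman and M.~Girvan.
Finding and evaluating community structure in networks.
\emph{Phys. Rev. E} 69 (2004), 026113.

\bibitem{RB}
J.~Reichardt and S.~Bornholdt.
Statistical mechanics of community detection.
\emph{Phys. Rev. E} 74 (2006), 016110. arXiv:cond-mat/0603718.

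\bibitem{TWE}
V.~A. Traag, L.~Waltman and N.~J. van Eck.
From Louvain to Leiden: guaranteeing well-connected communities.
\emph{Sci. Rep.} 9 (2019), 5233.

\bibitem{VGW}
N.~Veldt, D.~F. Gleich and A.~Wirth.
Unifying sparsest cut, cluster deletion, and modularity clustering objectives with correlation clustering.
arXiv:1712.05825.

\end{thebibliography}

\end{document}
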